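\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfJ}{\mathfrak{J}}
\newcommand{\Weil}{\mathrm{W}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Del}{Del}
\DeclareMathOperator{\Kaz}{Kaz}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}
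\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{The sharp Deligne--Kazhdan comparison for $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two non-archimedean local fields whose rings of integers agree modulo the $l$-th power of the maximal ideal have the same local Langlands correspondence for $\GL_n$, for every $n$, on all representations of depth $<l$. This is the whole range in which Deligne's isomorphism of Weil groups is defined. In particular, below depth one the correspondence depends only on the residue field. The proof rests on an explicit transfer of Whittaker functions, a formula for local coefficients in terms of Hecke operators, and a local converse theorem with twists of bounded depth.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article has two goals, both concerning \emph{$l$-close} local fields: non-archimedean local fields $F$ and $F'$, of any characteristics, with $\mcO/\mfp^l\cong\mcO'/\mfp'^l$. Deligne \cite{del} showed that the Weil groups of such fields have the same representations of depth $<l$, and Kazhdan \cite{kaz} introduced a parallel transfer for representations of split reductive groups. One expects the local Langlands correspondence to exchange the two transfers. For $\GL_n$, Ganapathy \cite{gan} and Aubert--Baum--Plymen--Solleveld \cite{abps} proved this when $l$ is large in terms of $n$ and of the depth; see \cite{lh} for asymptotic results on other groups. The sharp form of the problem asks for the comparison in every depth $<l$.

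Our first goal is to transfer \emph{gamma factors of pairs} in this full range. Principal congruence subgroups are not enough here, since $1+\mfp^lM_n(\mcO)$ only detects depths $\leq l-1$. We work with the congruence subgroup $K$ of level $l$ of an Iwahori subgroup, whose Hecke algebra was studied by Howe \cite{howe} and compared over close fields by Lemaire \cite{lem}. A computation in rank one identifies the $K$-invariant Whittaker functions over $F$ and over $F'$. We then write a gamma factor as the ratio of two values of such functions, taken far out in opposite directions. The transfer of Whittaker models goes back to \cite{lem}, and that of Shahidi's local coefficients to \cite{gan}. What matters here is that neither step needs more than $l$-closeness.

Our second goal is a \emph{converse theorem in bounded depth}: a supercuspidal representation of $\GL_n(F)$ of depth $<l$ is determined by its central character and by its gamma factors against the supercuspidal representations of $\GL_m(F)$, $m<n$, \emph{of depth $<l$} (Theorem \ref{thm:conv}). The idea is as follows. As in the classical argument \cite{hen93}, Kirillov models give two linear isomorphisms between the representations to be compared, equivariant for two opposite parabolic subgroups. Twists of bounded depth only force them to agree on a subspace. This subspace is nonetheless large enough to carry the Hecke operators of all the affine simple reflections. That determines the representation up to an unramified twist, and a computation of conductors removes the twist.

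With these two results, the induction on $n$ used in \cite{gan,abps} never leaves depth $<l$. We obtain the following (see Corollary \ref{cor:hecke}, Proposition \ref{prop:formal} and Theorem \ref{thm:main}), where $\rec$ is the local Langlands correspondence and $\Del$ is Deligne's transfer.

\begin{thm*}
Let $l\geq1$ and let $F$, $F'$ be $l$-close local fields. For every $n\geq1$, the isomorphism of Howe and Lemaire induces an equivalence $\Kaz$ between the categories of smooth complex representations of depth $<l$ of $\GL_n(F)$ and of $\GL_n(F')$, such that:
\begin{enumerate}
\item It is compatible with parabolic induction, Jacquet functors and Whittaker models.
\item For every irreducible representation $\pi$ of $\GL_n(F)$ of depth $<l$,
$$\rec_{F'}(\Kaz\pi)\cong\Del(\rec_F\pi).$$
\end{enumerate}
\end{thm*}

The statement has content already for $l=1$, that is, for any two local fields with the same residue field, such as $\Q_p$ and $\F_p(\!(t)\!)$. It then covers wildly ramified parameters, among them those of the epipelagic representations with $p\mid n$ studied in \cite{bh}. We also recall a recent preprint of K.~Tokimoto (quoted from memory, and not used below) which sharpens the bounds of \cite{gan,abps} for Kazhdan's isomorphism by way of the mirabolic subgroup. Depths strictly between $l-1$ and $l$ lie outside any statement at principal congruence level $l$.

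Section \ref{sec:close} fixes notation and lists the facts we need on the Galois side. In Section \ref{sec:whit} we transfer Whittaker functions and gamma factors. Section \ref{sec:conv}, which involves a single field, contains the converse theorem. The comparison is deduced in Section \ref{sec:main}, where we also explain why it stops at depth $l$.

\section{Close fields and representations of bounded depth}\label{sec:close}

We begin with the data attached to a pair of close fields, on the automorphic side and on the Galois side. Representations of $\GL_n(F)$ are smooth and complex, and parabolic induction is normalized.

\subsection{Definitions and first properties}
Let $F$ be a non-archimedean local field with ring of integers $\mcO$, maximal ideal $\mfp$ and residue field of cardinality $q$. Objects attached to a second field $F'$ carry a prime. We fix an integer $l\geq1$.

\begin{dfn}
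An \emph{$l$-closeness datum} is a ring isomorphism $\Lambda\colon\mcO/\mfp^l\to\mcO'/\mfp'^l$ together with uniformizers $\varpi,\varpi'$ whose classes correspond under $\Lambda$.
\end{dfn}

We fix such a datum. For each $a\in\Z$, the rule $\varpi^ax\mapsto\varpi'^a\Lambda(x)$ defines an isomorphism
\begin{equation}\label{eq:trunc}
\mfp^a/\mfp^{a+l}\cong\mfp'^a/\mfp'^{a+l}.
\end{equation}
These are compatible with products and with the maps induced by $\mfp^{a+1}\subset\mfp^a$. We choose an additive character $\psi$ of $F$ which is trivial on $\mcO$ but not on $\mfp^{-1}$. We let $\psi'$ be a character of $F'$, trivial on $\mcO'$, which corresponds to $\psi$ on $\mfp^{-l}/\mcO$.

Let $G=G_n=\GL_n(F)$ and let $U$ be its upper unitriangular subgroup, with the character $\psi(u)=\psi(\sum u_{i,i+1})$. Put $\epsilon_{ij}=1$ if $i>j$ and $\epsilon_{ij}=0$ otherwise, and set
$$\mfJ=\{(x_{ij}) : x_{ij}\in\mfp^{\epsilon_{ij}}\},\qquad I=\mfJ^\times,\qquad K=K_n=1+\varpi^l\mfJ.$$
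Let $\Omega$ be the group of monomial matrices whose non-zero entries are powers of $\varpi$. Replacing $\varpi$ by $\varpi'$ gives an isomorphism $w\mapsto w'$ from $\Omega$ to $\Omega'$. We have the decompositions
$$G=\bigsqcup_{w\in\Omega}IwI=\bigsqcup_{w\in\Omega}UwI.$$
The element $\varrho=\left(\begin{smallmatrix}0&1_{n-1}\\ \varpi&0\end{smallmatrix}\right)$ normalizes $I$ and $K$. For $n\geq2$, the simple transpositions $s_1,\ldots,s_{n-1}$ and $s_0=\varrho s_1\varrho^{-1}$ generate the affine Weyl group $\Omega^0$. We have $\Omega=\Omega^0\rtimes\langle\varrho\rangle$, with its usual length function $\ell$.

\begin{dfn}
The maps \eqref{eq:trunc} give a ring isomorphism $\mfJ/\varpi^l\mfJ\cong\mfJ'/\varpi'^l\mfJ'$, hence an isomorphism $I/K\cong I'/K'$. We say that $b\in I$ and $b'\in I'$ \emph{match} if their classes correspond. In this case we also say that $wb$ and $w'b'$ match, for any $w\in\Omega$.
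\end{dfn}

Conjugation by $\varrho$ permutes matrix entries and multiplies some of them by $\varpi^{\pm1}$, so it preserves matching.

Let $\mcH=\mcH_n$ be the Hecke algebra of $(G,K)$ with $\vol(K)=1$, and let $T_g$ be the characteristic function of $KgK$. It acts on $K$-fixed vectors by $T_gv=\sum_{x\in KgK/K}xv$.

\begin{lemma}\label{lemma:gen}
We have $T_{bgc}=T_bT_gT_c$ if $b$ and $c$ normalize $K$, and $T_{w_1w_2}=T_{w_1}T_{w_2}$ if $w_1,w_2\in\Omega$ satisfy $\ell(w_1w_2)=\ell(w_1)+\ell(w_2)$. In particular:
\begin{enumerate}
\item $\mcH$ is generated by $T_\varrho^{\pm1}$, $T_{s_1},\ldots,T_{s_{n-1}}$ and the $T_b$ with $b\in I$.
\item For $n\geq2$, the subalgebra $\mcH^0$ of functions supported on $G^0=\det^{-1}(\mcO^\times)$ is generated by $T_{s_0},\ldots,T_{s_{n-1}}$ and the $T_b$ with $b\in I$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first formula is clear. For $w\in\Omega$ we have $|KwK/K|=[\mfJ:\mfJ\cap w\mfJ w^{-1}]=q^{\ell(w)}$. Thus, when lengths add, the non-negative function $T_{w_1}T_{w_2}-T_{w_1w_2}$ has integral zero. The last claims follow from $G=I\Omega I$ and $G^0=I\Omega^0I$.
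\end{proof}

Let $\mcR_n$ be the category of representations of $G_n$ \emph{of depth $<l$}, meaning that all their irreducible subquotients have depth $<l$ in the sense of Moy and Prasad. By \cite{mp}, depth is preserved by parabolic induction and by Jacquet functors, and it is constant on each Bernstein component.

\begin{lemma}\label{lemma:depth}
An irreducible representation $\pi$ has depth $<l$ if and only if $\pi^K\neq0$. The objects of $\mcR_n$ are the representations generated by their $K$-fixed vectors, and $V\mapsto V^K$ is an equivalence from $\mcR_n$ to $\mcH_n$-modules.
\end{lemma}
\begin{proof}
For a point $x$ of the building, the Moy--Prasad group $G_{x,l}$ is $1+\varpi^l\mathfrak{A}_x$, where $\mathfrak{A}_x$ is a hereditary order. It therefore contains a conjugate of $K$. If $\pi$ has depth $r<l$, then it has a non-zero vector fixed by some $G_{x,r+}\supset G_{x,l}$, so $\pi^K\neq0$. Conversely, $K=G_{x,l}=G_{x,r+}$ for $x$ in the standard alcove and some $r<l$.

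By the Bernstein decomposition, every representation is then the direct sum of an object of $\mcR_n$ and of a representation with no non-zero $K$-fixed vector. This gives the description of $\mcR_n$. As $\mcR_n$ is closed under subquotients, the equivalence follows (see \cite[\S3]{bk}).
\end{proof}

\subsection{Recollection on the Galois side}
Let $\Weil_F$ be the Weil group of $F$ and let $\Weil_F^l$ be its $l$-th ramification subgroup in the upper numbering. The depth of a Weil--Deligne representation is its largest break. It is $<l$ exactly when $\Weil_F^l$ acts trivially. Local factors are taken with respect to self-dual measures.

\begin{thm}[{\cite[\S3]{del}}]\label{thm:del}
The closeness datum determines an isomorphism $\Weil_F/\Weil_F^l\cong\Weil_{F'}/\Weil_{F'}^l$, up to inner automorphisms. Through class field theory it induces the isomorphism $F^\times/(1+\mfp^l)\cong F'^\times/(1+\mfp'^l)$ given by $\Lambda$ and $\varpi\mapsto\varpi'$. The resulting transfer $\Del$ of representations of depth $<l$ satisfies
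$$L(s,\Del\sigma)=L(s,\sigma),\qquad\varepsilon(s,\Del\sigma,\psi')=\varepsilon(s,\sigma,\psi).$$
\end{thm}

\begin{thm}[{\cite{lrs,ht,hen00}}]\label{thm:llc}
The local Langlands correspondence $\rec_F$ restricts to a bijection from irreducible supercuspidal representations of $G_n$ to irreducible $n$-dimensional representations of $\Weil_F$. It is class field theory for $n=1$, it commutes with duals and with twists by characters, it takes central characters to determinants, and it takes $L$- and $\varepsilon$-factors of pairs to those of tensor products.
\end{thm}

We will also use that $\rec_F$ preserves depth \cite{abps-depth}. From now on, supercuspidal representations are assumed irreducible, and $\omega_\pi$ is the central character of $\pi$.

\section{Whittaker functions over close fields}\label{sec:whit}

In this section we show that Whittaker functions of level $K$, together with their Hecke action, depend only on the truncated ring $\mcO/\mfp^l$. We deduce the same for gamma factors.

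\subsection{The transfer of Whittaker functions}
Let $\mcW$ be the space of smooth functions $W\colon G\to\C$ with $W(ug)=\psi(u)W(g)$ for $u\in U$, on which $G$ acts by right translations. For an irreducible generic $\pi$ we let $\mcW(\pi)\subset\mcW$ be its Whittaker model.

\begin{prop}\label{prop:whit}
There is a unique linear bijection $\kappa\colon\mcW^K\to\mcW'^{K'}$ such that $(\kappa W)(g')=W(g)$ whenever $g$ and $g'$ match. It intertwines $T_\varrho$ with $T_{\varrho'}$, $T_{s_i}$ with $T_{s_i'}$, and $T_b$ with $T_{b'}$ for matching $b\in I$, $b'\in I'$.
\end{prop}
\begin{proof}
We proceed in three steps.\\
{\it Step 1:} We construct $\kappa$ on each double coset $UwI$. The restriction of $W$ to it amounts to the function $\phi(b)=W(wb)$ on $I/K$, subject to
$$\phi(ub)=\psi_w(u)\phi(b)\quad\text{for }u\in I_w=I\cap w^{-1}Uw,\qquad\psi_w(u)=\psi(wuw^{-1}).$$
The group $I_w$ consists of the matrices $1+\sum x_{ij}E_{ij}$ with $x_{ij}\in\mfp^{\epsilon_{ij}}$, where $(i,j)$ runs over the positions that conjugation by $w$ moves above the diagonal. We have $\psi_w(u)=\prod\psi(\varpi^{k_{ij}}x_{ij})$, where the product is over the positions moved to the superdiagonal and the integers $k_{ij}$ depend only on $w$.

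If $k_{ij}+\epsilon_{ij}+l<0$ for one of these positions, then $\psi_w$ is non-trivial on $I_w\cap K$. As $K$ is normal in $I$, this forces $\phi=0$, and the same holds over $F'$. Otherwise $\psi_w$ factors through the image of $I_w$ in $I/K$, and it only involves values of $\psi$ on $\mfp^{-l}/\mcO$. The isomorphism $I/K\cong I'/K'$ then carries this image and this character to their counterparts over $F'$. This defines $\kappa$, and the compatibility with $T_b$ and $T_\varrho$ is immediate.\\
{\it Step 2:} Let $s=s_i$ with $1\leq i<n$, and put $e(y)=1+yE_{i,i+1}$ and $f(y)=1+yE_{i+1,i}$. Then
$$KsK=\bigsqcup_{t\in\mfp^l/\mfp^{l+1}}e(t)sK.$$
Given $b\in I$, put $x=b_{i,i+1}/b_{i+1,i+1}\in\mcO$. The matrix $e(-x)b\in I$ has entry $0$ at $(i,i+1)$, so $c=se(-x)bs$ lies in $I$. Since $bs=e(x)sc$ and $K$ is normal in $I$, we have $bKsK=e(x)KsKc$. Hence
\begin{equation}\label{eq:Ts}
(T_sW)(wb)=\sum_{y\in(x+\mfp^l)/\mfp^{l+1}}W(w\,e(y)\,s\,c).
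\end{equation}
If $b'$ matches $b$, then $x'$ corresponds to $x$ modulo $\mfp^l$ and $e(-x')b'$ matches $e(-x)b$. Moreover $c'$ matches $c$. Indeed, the only entry of $c$ for which matching asks for more precision than we have is the one at $(i+1,i)$, and it is zero over both fields.\\
{\it Step 3:} We check that the sum \eqref{eq:Ts} has the same value for $(W,w,b)$ and for $(\kappa W,w',b')$. Suppose first that $x\in\mfp$. As $e(y)s=sf(y)$, the sum is
$$\sum_yW(ws\cdot f(y)c),$$
where $y$ runs over the classes in $\mfp/\mfp^{l+1}$ with image $x$ in $\mcO/\mfp^l$. Here $f(y)\in I$, and \eqref{eq:trunc} with $a=1$ identifies the two sums term by term.

Suppose now that $x$ is a unit. Exactly one of the groups $we(F)w^{-1}$ and $wf(F)w^{-1}$ lies in $U$. In the first case we put
$$\theta(z)=\psi(we(z)w^{-1}),\qquad z_0=x,\qquad g_0=ws\cdot c.$$
In the second case we use the identity $e(y)s=f(y^{-1})d(y)$, where $d(y)\in I$ has the block $\left(\begin{smallmatrix}y&1\\0&-1/y\end{smallmatrix}\right)$ in rows and columns $i,i+1$. The class of $d(y)$ in $I/K$ depends only on $y$ modulo $\mfp^l$, and we put
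$$\theta(z)=\psi(wf(z)w^{-1}),\qquad z_0=x^{-1},\qquad g_0=w\cdot d(x)c.$$
In both cases $g_0$ matches $g_0'$, and \eqref{eq:Ts} equals $\sum_z\theta(z)W(g_0)$, where $z$ runs over \emph{any} set of representatives of $(z_0+\mfp^l)/\mfp^{l+1}$.

The character $\theta$ is either trivial or of the form $z\mapsto\psi(\varpi^kz)$, and $\theta'$ has the same form with the same $k$. If $\theta$ is non-trivial on $\mfp^l$, then so is $\theta'$ on $\mfp'^l$, and translating the representatives shows that both sums vanish. Otherwise the sum is $q\,\theta(z_0)W(g_0)$. Then $\theta$ is trivial or $k\geq-l$, so $\theta(z_0)=\theta'(z_0')$ and the two sums agree.
\end{proof}

\subsection{The transfer of representations}
As a first consequence, we recover the isomorphism of Howe and Lemaire \cite{howe,lem} (see \cite{gan} for all split groups).

\begin{cor}\label{cor:hecke}
There is an isomorphism of algebras $\zeta\colon\mcH_n\to\mcH'_n$ with $\zeta(T_{bwc})=T_{b'w'c'}$ for $w\in\Omega$ and matching pairs $(b,b')$, $(c,c')$ in $I\times I'$. The map $\kappa$ is linear with respect to $\zeta$.
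\end{cor}
\begin{proof}
An element of $\mcH$ which kills $\mcW^K$ acts by zero on every irreducible generic representation. Irreducible tempered representations of $G$ are generic \cite[\S9]{zel}, so this element is zero by the Plancherel theorem. Thus $\mcH$ acts faithfully on $\mcW^K$, and likewise over $F'$. By Proposition \ref{prop:whit} and Lemma \ref{lemma:gen}, conjugation by $\kappa$ takes $\mcH$ onto $\mcH'$ and is given by the stated formula.
\end{proof}

\begin{dfn}
We let $\Kaz\colon\mcR_n\to\mcR'_n$ be the equivalence given by $\zeta$ and Lemma \ref{lemma:depth}. We use the same notation for products of general linear groups.
\end{dfn}

We recall how Jacquet modules are read off from Hecke modules (see \cite[\S\S6--7]{bk}). Let $P=MN$ be a block upper or lower triangular parabolic subgroup, with modulus $\delta$ and opposite $\bar P=M\bar N$. We write $K_M=K\cap M$ and so on, so that $K=K_{\bar N}K_MK_N$. Note that $K_M$ is the product of the groups $K_{n_i}$ of the blocks. An element $m\in M$ is \emph{positive} if $mK_Nm^{-1}\subset K_N$ and $m^{-1}K_{\bar N}m\subset K_{\bar N}$. Let $z\in\Omega$ be central in $M$ and strictly contracting on $N$. For any representation $V$, with $N$-coinvariants $V_N$, the following holds.
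\begin{itemize}
\item[(J)] The projection $V^K\to(V_N)^{K_M}$ intertwines $T_m$ with $\delta(m)^{-1}T_m$ for positive $m$, and it identifies $(V_N)^{K_M}$ with the localization $V^K[T_z^{-1}]$.
\end{itemize}

\begin{prop}\label{prop:formal}
The equivalence $\Kaz$ has the following properties.
\begin{enumerate}
\item It commutes with twists by $|\det|^s$, and $\omega_{\Kaz\pi}$ corresponds to $\omega_\pi$ under $F^\times/(1+\mfp^l)\cong F'^\times/(1+\mfp'^l)$.
\item It commutes with Jacquet functors and with parabolic induction. In particular, $\pi$ is supercuspidal if and only if $\Kaz\pi$ is.
\item If $\pi\in\mcR_n$ is irreducible and generic, so is $\Kaz\pi$, and $\kappa(\mcW(\pi)^K)=\mcW(\Kaz\pi)^{K'}$.
\end{enumerate}
\end{prop}
\begin{proof}
Point (1) follows from the formula for $\zeta$. For (2), write $m\in M$ as $bwc$ with $b,c\in I\cap M$ and $w\in\Omega\cap M$, and let $m'=b'w'c'$ with $b',c'\in I'\cap M'$ matching $b,c$. For large $k$ both $mz^k$ and $m'z'^k$ are positive, and $\zeta(T_{mz^k})=T_{m'z'^k}$. By (J), the identification of $V^K[T_z^{-1}]$ with $(\Kaz V)^{K'}[T_{z'}^{-1}]$ then gives a natural isomorphism $\Kaz(V_N)\cong(\Kaz V)_{N'}$. The claim on induction follows by passing to right adjoints.

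For (3), the space $\kappa(\mcW(\pi)^K)$ is an $\mcH'$-submodule of $\mcW'^{K'}$ isomorphic to $(\Kaz\pi)^{K'}$. By Lemma \ref{lemma:depth}, the subrepresentation of $\mcW'$ that it generates is isomorphic to $\Kaz\pi$.
\end{proof}

\subsection{The transfer of gamma factors}
We write $\gamma(s,\pi\times\tau,\psi)$ for the Rankin--Selberg gamma factor of \cite{jpss}.

\begin{prop}\label{prop:gamma}
Let $\pi\in\mcR_n$ and $\tau\in\mcR_m$ be supercuspidal, with $n\neq m$. Then
$$\gamma(s,\pi\times\tau^\vee,\psi)=\gamma(s,\Kaz\pi\times(\Kaz\tau)^\vee,\psi').$$
\end{prop}
\begin{proof}
Both sides are rational functions of $q^{-s}$. After twisting $\pi$, it suffices to treat $s=0$, and we may exclude finitely many unramified twists. We work in $G=G_{n+m}$, with the upper parabolic subgroup $P=MN$ of type $(n,m)$, the representation $\sigma=\pi\otimes\tau$ of $M$, and the elements
$$z=\begin{pmatrix}\varpi1_n&0\\0&1_m\end{pmatrix},\qquad w=\begin{pmatrix}0&1_m\\1_n&0\end{pmatrix}.$$
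We put $\omega=\omega_\pi(\varpi)$. The groups $N$ and $\bar N$ carry the measures giving volume one to integral matrices.\\
{\it Step 1:} We recall Shahidi's local coefficient. Let $\Pi=\Ind_{\bar P}^G\sigma$ and $\Pi^-=\Ind_P^G\sigma$. Since $n\neq m$, these representations are irreducible and isomorphic, and their normalized Jacquet modules along $P$ and along $\bar P$ are isomorphic to $\sigma$ \cite{bz}. Fix a Whittaker functional $\lambda_\sigma\neq0$ on $\sigma$. Consider the Whittaker functionals $\lambda$ on $\Pi$ and $\lambda^-$ on $\Pi^-$, and the intertwining operator $A\colon\Pi^-\to\Pi$, defined by analytic continuation of
$$\lambda(\phi)=\int_N\lambda_\sigma(\phi(u))\psi(u)^{-1}du,\qquad(A\phi)(g)=\int_{\bar N}\phi(ug)\,du,$$
$$\lambda^-(\phi)=\int_{\bar N}\lambda_\sigma(\phi(uw^{-1}))\psi(wuw^{-1})^{-1}du.$$
We have $\lambda^-=C\cdot\lambda\circ A$ for a scalar $C$, which we may assume finite and non-zero. By \cite[Theorem 5.1]{sha}, it equals $\gamma(0,\pi\times\tau^\vee,\psi)$ up to a non-zero factor depending only on $q$, $n$, $m$, $\omega_\pi(-1)$ and $\omega_\tau(-1)$. It therefore suffices to show that $C$ equals the analogous scalar $C'$ for $\Kaz\sigma$.\\
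{\it Step 2:} For $v\in\sigma^{K_M}$, let $\phi_v\in\Pi^K$ and $\phi_v^-\in(\Pi^-)^K$ be the functions with value $v$ at $1$ which are supported on $\bar PK=\bar PK_N$ and on $PK=PK_{\bar N}$ respectively. Summing over $K_N/zK_Nz^{-1}$ and over $K_{\bar N}/z^{-1}K_{\bar N}z$, we find
$$T_z\phi_v=\delta(z)^{-1/2}\omega\,\phi_v,\qquad T_{z^{-1}}\phi_v^-=\delta(z)^{-1/2}\omega^{-1}\phi_v^-.$$
By (J), the space $E=\bigcap_kT_z^k\Pi^K$ has the same dimension as $\sigma^{K_M}$. It thus consists of the functions $\phi_v$.

Evaluation at $1$ identifies $\Pi_{\bar N}$ with the space of $\sigma$, and $(A\phi_v^-)(1)=\vol(K_{\bar N})v$. Hence $\phi_v-\vol(K_{\bar N})^{-1}A\phi_v^-$ maps to zero in $\Pi_{\bar N}$. By (J) for $\bar P$, it is killed by a power of $T_{z^{-1}}$. For large $k$ we get
\begin{equation}\label{eq:flip}
T_{z^{-1}}^k\phi_v=\delta(z)^{-k/2}\omega^{-k}\vol(K_{\bar N})^{-1}A\phi_v^-.
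\end{equation}
{\it Step 3:} Let $h\in M$. The integrals defining $\lambda(h\phi_v)$ and $\lambda^-(wh\phi_v^-)$ are supported on $hK_Nh^{-1}$ and on $hK_{\bar N}h^{-1}$. When the character in the integrand is trivial on the group in question, they give respectively
$$\lambda(h\phi_v)=\vol(K_N)\delta(h)^{1/2}\lambda_\sigma(hv),\qquad\lambda^-(wh\phi_v^-)=\vol(K_{\bar N})\delta(h)^{-1/2}\lambda_\sigma(hv).$$
Fix $g\in M$ and let $k$ be large. The first formula applies to $h=z^kg$ and the second to $h=z^{-k}g$. Let $W(x)=\lambda(x\phi_v)$. Using \eqref{eq:flip} we obtain
\begin{equation}\label{eq:ratio}
\begin{aligned}
W(z^kg)&=\vol(K_N)\,\delta(z^kg)^{1/2}\,\omega^k\,\lambda_\sigma(gv),\\
(T_{z^{-1}}^kW)(wz^{-k}g)&=C^{-1}\,\delta(g)^{-1/2}\,\omega^{-2k}\,\lambda_\sigma(gv).
\end{aligned}
\end{equation}
{\it Step 4:} Choose $v\neq0$. Since $M=(U\cap M)(\Omega\cap M)(I\cap M)$, there is $g\in(\Omega\cap M)(I\cap M)$ with $\lambda_\sigma(gv)\neq0$. Let $g'\in M'$ match it. By Proposition \ref{prop:formal}, the representation $\Pi'$ induced from $\Kaz\sigma$ is $\Kaz\Pi$, and $\kappa W$ lies in $\bigcap_kT_{z'}^k\mcW(\Pi')^{K'}$. By Step 2 over $F'$, it is the Whittaker function of some $\phi_{v'}$. So \eqref{eq:ratio} holds for $\kappa W$, $g'$, $v'$ and $C'$.

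By Proposition \ref{prop:whit} and Corollary \ref{cor:hecke}, the left hand sides of \eqref{eq:ratio} are the same over both fields. So are $\vol(K_N)$, $\omega$ and the values of $\delta$. The first line gives $\lambda_\sigma(gv)=\lambda_{\Kaz\sigma}(g'v')$, and the second then gives $C=C'$.
\end{proof}

\section{A converse theorem in bounded depth}\label{sec:conv}

Here we work over one field $F$ and assume $n\geq2$. We show that twists of depth $\geq l$ are not needed to recognize a supercuspidal representation of depth $<l$.

\subsection{Recollection on Kirillov models}
We embed $H=G_{n-1}$ in $G=G_n$ by $h\mapsto\diag(h,1)$. Put $U_H=U\cap H$ and $K_H=K\cap H=K_{n-1}$. Let $Z$ be the center of $G$, and let $Q=ZHN$ and $\bar Q=ZH\bar N$ be the upper and lower parabolic subgroups of type $(n-1,1)$. Put $\eta=\left(\begin{smallmatrix}0&1\\1_{n-1}&0\end{smallmatrix}\right)$, so that $\eta\bar N\eta^{-1}\subset U$. For $W\in\mcW$ and $h\in H$ we set
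$$k_1W(h)=W(h),\qquad k_2W(h)=W(\eta h).$$
Let $\pi$ be supercuspidal. We use the following facts.
\begin{itemize}
\item[(K1)] Both $k_1$ and $k_2$ are bijections from $\mcW(\pi)$ to $C_c^\infty(U_H\backslash H,\psi)$. For $k_1$ this is the theorem of Gelfand and Kazhdan \cite{gk}. For $k_2$ one applies that theorem to $\pi^\vee$ and to the functions $\widetilde W(g)=W(w_n{}^tg^{-1})$, with $w_n$ the long Weyl element.
\item[(K2)] If $\tau$ is an irreducible generic representation of $H$ and $V$ is in its $\psi^{-1}$-Whittaker model, then
$$\int_{U_H\backslash H}k_2W\cdot V=\omega_\tau(-1)^{n-1}\gamma(\tfrac12,\pi\times\tau,\psi)\int_{U_H\backslash H}k_1W\cdot V$$
for all $W\in\mcW(\pi)$. This is \cite[Theorem 2.7]{jpss} after the substitution $h\mapsto w_{n-1}{}^th^{-1}$. Moreover, $\gamma(s,\pi\times\tau,\psi)=\prod\gamma(s,\pi\times\tau_i,\psi)$, where the $\tau_i$ form the supercuspidal support of $\tau$ \cite[Theorem 3.1]{jpss}.
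\item[(K3)] A function $\Phi\in C_c^\infty(U_H\backslash H,\psi)$ such that $\int_{U_H\backslash H}\Phi\cdot V=0$ for all $\tau$ and $V$ as in (K2) is zero \cite[\S3]{jpss-cond}.
\end{itemize}

\subsection{Twists of bounded depth}
For a compact subgroup $J\subset G$ we let $e_J$ be the operator of averaging over $J$.

\begin{thm}\label{thm:conv}
Let $\pi_1,\pi_2$ be supercuspidal representations of $G_n$ with the same central character, and assume that $\pi_1$ has depth $<l$. Suppose that
$$\gamma(s,\pi_1\times\tau,\psi)=\gamma(s,\pi_2\times\tau,\psi)$$
for every $m<n$ and every supercuspidal representation $\tau$ of $G_m$ of depth $<l$. Then $\pi_1\cong\pi_2$.
\end{thm}
\begin{proof}
For $a=1,2$, let $j_a\colon\mcW(\pi_1)\to\mcW(\pi_2)$ be the bijection with $k_aj_a=k_a$ given by (K1). As the central characters agree, $j_1W$ is the unique element of $\mcW(\pi_2)$ which coincides with $W$ on $Q$. Likewise, $j_2W$ is the unique one which coincides with $W$ on $\eta\bar Q$. Hence $j_1$ is $Q$-equivariant and $j_2$ is $\bar Q$-equivariant.\\
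{\it Step 1:} We claim that $j_1W=j_2W$ if $W$ is fixed by $K_H$. We must show that the $K_H$-invariant function $\Phi=k_2j_1W-k_2W$ is zero, and we use (K3). If $\tau^{K_H}=0$, then $\int\Phi\cdot V=\int\Phi\cdot e_{K_H}V=0$. Otherwise $\tau$ has depth $<l$ by Lemma \ref{lemma:depth}, and so does its supercuspidal support. Then $\pi_1$ and $\pi_2$ have the same gamma factor against $\tau$, and $\int\Phi\cdot V=0$ by (K2).\\
{\it Step 2:} Let $j$ be the common restriction of $j_1$ and $j_2$ to $\mcW(\pi_1)^K$. Its image is fixed by $K\cap Q$ and by $K\cap\bar Q$, hence by $K$. We claim that $j$ commutes with $T_g$ for every $g\in Q\cup\bar Q$.

Take $g\in Q$ and $W\in\mcW(\pi_1)^K$. On $K$-fixed vectors, $T_g$ acts as $|KgK/K|\cdot e_Kg$, and $e_K=e_{K_{\bar N}}e_{K\cap Q}$. The vector $W_0=e_{K\cap Q}\,gW$ is fixed by $K_H$. By Step 1,
$$j(e_KgW)=j_2(e_{K_{\bar N}}W_0)=e_{K_{\bar N}}j_2W_0=e_{K_{\bar N}}j_1W_0=e_Kg\,jW.$$
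For $g\in\bar Q$ we exchange the roles of $(Q,j_1)$ and $(\bar Q,j_2)$.\\
{\it Step 3:} We show that $\pi_2$ is an unramified twist of $\pi_1$. The group $I$ is generated by $I\cap Q$ and $I\cap\bar Q$, so $j$ commutes with $T_b$ for all $b\in I$. For $1\leq i<n$ the double coset $Is_iI$ contains $1+E_{i+1,i}\in\bar Q$, and $Is_0I$ contains $1+\varpi^{-1}E_{1n}\in Q$. By Step 2 and Lemma \ref{lemma:gen}, the map $j$ commutes with $T_{s_0},\ldots,T_{s_{n-1}}$ and is therefore $\mcH^0$-linear. It is injective, and its source is non-zero because $\pi_1$ has depth $<l$.

The subgroup $ZG^0$ is normal in $G$, with cyclic quotient of order $n$. So the restrictions of $\pi_1$ and $\pi_2$ to $G^0$ are semisimple of finite length. An irreducible representation of $G^0$ with non-zero $K$-fixed vectors is determined by the simple $\mcH^0$-module that they form. It follows that the finite-dimensional space $\Hom_{G^0}(\pi_1,\pi_2)$ is non-zero. An eigenvector for the action of $G/ZG^0$ on it gives an isomorphism
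$$\pi_2\cong\pi_1\otimes|\det|^{s_0}\qquad\text{with }q^{-ns_0}=1.$$
{\it Step 4:} Let $\tau$ be a supercuspidal representation of $G_m$ with $m<n$, of depth $d\geq l$. All the breaks of the irreducible representation $\rec_F\tau$ equal $d$, and those of $\rec_F\pi_1$ are smaller. Hence all the breaks of their tensor product equal $d$. This tensor product has trivial $L$-factor, as does its dual, and its Artin conductor is $nm(d+1)=n\,a$, where $a\in\Z$ is the Artin conductor of $\rec_F\tau$. By Theorem \ref{thm:llc}, the function $\gamma(s,\pi_1\times\tau,\psi)$ is then a constant multiple of $q^{-nas}$. By Step 3,
$$\gamma(s,\pi_2\times\tau,\psi)=\gamma(s+s_0,\pi_1\times\tau,\psi)=\gamma(s,\pi_1\times\tau,\psi).$$
The gamma factors now agree in every depth, so (K2) and (K3) give $j_1=j_2$ on all of $\mcW(\pi_1)$. As $Q$ and $\bar Q$ generate $G$, this map is an isomorphism $\pi_1\cong\pi_2$.
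\end{proof}

\begin{rmk}
The operator $T_\varrho$ cannot be reached as in Step 3, since the elements of $I\varrho I$ are elliptic and lie in no proper parabolic subgroup. This is why Step 4 is needed.
\end{rmk}

\section{The Deligne--Kazhdan comparison}\label{sec:main}

We can now combine Proposition \ref{prop:gamma} with Theorem \ref{thm:conv}.

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $F$ and $F'$ be endowed with an $l$-closeness datum. For every $n\geq1$ and every irreducible representation $\pi$ of $\GL_n(F)$ of depth $<l$, there is an isomorphism of Weil--Deligne representations
$$\rec_{F'}(\Kaz\pi)\cong\Del(\rec_F\pi).$$
\end{thm}
\begin{proof}
The right hand side is defined because $\rec_F$ preserves depth.\\
{\it Step 1:} We treat supercuspidal representations by induction on $n$. The case $n=1$ is part of Theorem \ref{thm:del}. For $n\geq2$, put
$$\pi_1=\Kaz\pi,\qquad\pi_2=\rec_{F'}^{-1}(\Del(\rec_F\pi)).$$
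By Proposition \ref{prop:formal} and Theorems \ref{thm:del} and \ref{thm:llc}, both are supercuspidal and they have the same central character. Moreover $\pi_1$ has depth $<l$.

Let $m<n$. Any supercuspidal representation of $\GL_m(F')$ of depth $<l$ is of the form $\tau'^\vee$, where $\tau'=\Kaz\tau$ and $\tau\in\mcR_m$ is supercuspidal. We have
$$\begin{aligned}
\gamma(s,\pi_1\times\tau'^\vee,\psi')&=\gamma(s,\pi\times\tau^\vee,\psi)\\
&=\gamma(s,\rec_F\pi\otimes(\rec_F\tau)^\vee,\psi)\\
&=\gamma(s,\Del(\rec_F\pi)\otimes\Del(\rec_F\tau)^\vee,\psi')\\
&=\gamma(s,\pi_2\times\tau'^\vee,\psi').
\end{aligned}$$
Here we used in turn Proposition \ref{prop:gamma}, Theorem \ref{thm:llc}, Theorem \ref{thm:del}, and the induction hypothesis for $\tau$. Theorem \ref{thm:conv} over $F'$ gives $\pi_1\cong\pi_2$.\\
{\it Step 2:} For a supercuspidal $\tau$, let $\Delta(\tau,r)$ be the unique irreducible quotient of the representation induced from $\tau\otimes\tau|\det|\otimes\cdots\otimes\tau|\det|^{r-1}$. An arbitrary irreducible $\pi$ is the unique irreducible quotient of the representation induced from some $\Delta(\tau_1,r_1)\otimes\cdots\otimes\Delta(\tau_k,r_k)$, with the factors ordered by decreasing real exponents of their central twists \cite{zel}. By the construction of the correspondence, $\rec_F\pi=\bigoplus_i\rec_F\tau_i\otimes\mathrm{Sp}(r_i)$, where $\mathrm{Sp}(r)$ is the special Weil--Deligne representation of dimension $r$.

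If $\pi$ has depth $<l$, so do the $\tau_i$. By Proposition \ref{prop:formal}, the representation $\Kaz\pi$ is obtained in the same way from the pairs $(\Kaz\tau_i,r_i)$. We conclude by Step 1.
\end{proof}

\begin{cor}
Let $\pi$ and $\tau$ be irreducible representations of depth $<l$ of $\GL_n(F)$ and $\GL_m(F)$, for any $n$ and $m$. Then
$$L(s,\pi\times\tau)=L(s,\Kaz\pi\times\Kaz\tau),\qquad\varepsilon(s,\pi\times\tau,\psi)=\varepsilon(s,\Kaz\pi\times\Kaz\tau,\psi').$$
Moreover, $\Kaz$ commutes with the functorial lift attached to any algebraic homomorphism $\GL_n(\C)\to\GL_r(\C)$.
\end{cor}
\begin{proof}
Tensor products and composition with an algebraic homomorphism preserve triviality on $\Weil_F^l$ and commute with $\Del$. We apply Theorems \ref{thm:main} and \ref{thm:del}.
\end{proof}

\begin{cor}
Let $F$ and $F'$ be local fields with isomorphic residue fields. A choice of such an isomorphism and of uniformizers identifies the local Langlands correspondences for $\GL_n(F)$ and $\GL_n(F')$ in depth $<1$, for all $n$.
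\end{cor}
\begin{proof}
These choices form a $1$-closeness datum.
\end{proof}

\subsection{Comparison with principal congruence level, and depth $l$}
We end with two comments on the range of Theorem \ref{thm:main}.

\begin{rmk}
The group $K(l)=1+\mfp^lM_n(\mcO)$ lies between $K$ and $I$, and it corresponds to $K'(l)$ under $I/K\cong I'/K'$. Hence $\zeta$ restricts to an isomorphism between the Hecke algebras of $K(l)$ and $K'(l)$. This is Kazhdan's isomorphism for $\GL_n$ (see \cite{lem,gan}). Theorem \ref{thm:main} thus contains the compatibility of that isomorphism with $\Del$ for all $l$-close fields, with no condition on $n$.
\end{rmk}

\begin{rmk}
At depth exactly $l$ the local factors can tell the two fields apart, already for $n=1$. Take $l=1$, $F=\Q_p$ and $F'=\F_p(\!(t)\!)$. Over either field, a character $\chi$ of order $p$ and depth one has
$$\varepsilon(\tfrac12,\chi,\psi)=\chi(c)^{-1}\psi(c),$$
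where $c$ has valuation $-2$ and satisfies $\chi(1+x)=\psi(cx)$ for $x\in\mfp$. This root of unity has order $p^2$ over $F$, and order dividing $p$ over $F'$. So no isomorphism $F^\times/(1+\mfp^2)\cong F'^\times/(1+\mfp'^2)$ preserves $\varepsilon$-factors.
\end{rmk}

\end{document}
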